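\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{esint}
\usepackage{hyperref}

\newcommand{\bR}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\sA}{\mathsf A}
\newcommand{\loc}{{\mathrm{loc}}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Div}{div}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}

\title{Jumps and Cantor parts of minimizers in variational denoising}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the singularities of a minimizer $u$ of a Rudin--Osher--Fatemi type functional with those of the datum $f$. We bound the jumps of $u$ by the jumps of $f$ under a condition on the regularizer which, for norms, is also necessary. The bound holds for the Spectral total variation, for the Total Generalized Variation without any smoothing, and along vectorial total variation flows. These three cases were left open by A.~Chambolle and M.~{\L}asica. We then extend the bound to the whole singular part of the derivative, $|D^su|\le|D^sf|$, for scalar signals in every dimension and for bounded color images in the plane.
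\end{abstract}

\section{Introduction}

In the model of Rudin, Osher and Fatemi~\cite{ROF}, a noisy image $f\colon\Omega\to\bR^n$, given on an open set $\Omega\subset\bR^m$, is replaced by the solution $u$ of
\begin{equation}\label{eq:ROF}
\min_u\int_\Omega|Du|+\frac12\int_\Omega|u-f|^2 .
\end{equation}
The regularizer is designed to tolerate edges, and one would like to be sure that it does not invent any. More precisely, if $f$ has bounded variation, is the singular part of $Du$ dominated by that of $Df$?

For the jump part and $n=1$, a positive answer was obtained by Caselles, Chambolle and Novaga~\cite{CCN} from the geometry of the level sets. Valkonen~\cite{V1,V2} replaced level sets by competitors which mix $u$ with a deformed copy of itself. The most general result that we know of is due to Chambolle and {\L}asica~\cite{CL}. They estimate the jumps, for any $n$, when the regularizer is differentiable along inner variations and, unless the data term is Lipschitz, both $u$ and $f$ are locally bounded. They leave four problems open: non-differentiable norms such as the Spectral norm; the Total Generalized Variation (TGV) of~\cite{BKP}, which is treated in~\cite{V2,CL} only after smoothing or under unverified assumptions on the solution; the vectorial gradient flow; and the Cantor part of $Du$.

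The last problem is also raised in~\cite{LR,GrL}, and was open even for~\eqref{eq:ROF} with $n=1$. Local bounds on the whole of $D^su$ are known for $m=1$, see~\cite{GiL,GrL} and the references there. For $m>1$ and $n=1$, {\L}asica and Rybka~\cite{LR} bound the total mass of $D^su$ when $\Omega$ is convex.

This paper addresses the four problems. For the jumps, we use translations in place of inner variations, and the idea can be read from a formal computation. Write the Euler--Lagrange equation as $u-f=\Div\sigma$ with $\sigma\in\partial\varrho(Du)$, where $\varrho$ is the integrand of the regularizer, and let $\delta_hw=w(\cdot+h)-w$. If $\varphi\ge0$ is a cut-off function, the monotonicity of $\partial\varrho$ gives
\begin{equation}\label{eq:formal}
\frac1{|h|}\int\varphi\,\delta_hu\cdot(\delta_hu-\delta_hf)\le-\frac1{|h|}\int\delta_hu\cdot(\delta_h\sigma\,\nabla\varphi).
\end{equation}
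As $h\to0$, the left-hand side only sees the jumps. On the right-hand side, the absolutely continuous part of $Du$ does not contribute, whatever $\varrho$ is, because $\delta_h\sigma\to0$ in measure. Near the singular part, $\sigma$ is confined to a face of a convex set, and the equation prevents its normal component from jumping. If these two facts suffice to make the right-hand side vanish, the jump estimate follows.

Section~\ref{sec:main} turns this into a proof (Theorem~\ref{thm:main}) under an algebraic condition (D), which is weaker than the conditions on $\varrho$ in~\cite{CL}. For the quadratic data term, no bound on $u$ is needed, and no bound on $f$ either if $n=1$. In Section~\ref{sec:reg} we show that a norm satisfies the jump estimate for all local minimizers \emph{if and only if} it satisfies (D). Section~\ref{sec:TGV} settles the case of TGV (Theorem~\ref{thm:TGV}).

The Cantor part is invisible in~\eqref{eq:formal}, and is treated by other means in Section~\ref{sec:Cantor}. For~\eqref{eq:ROF} in an arbitrary open set we obtain
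\[
D^su=\theta\,D^sf\ \text{ with }0\le\theta\le1\quad(n=1),\qquad\qquad|D^su|\le|D^sf|\quad(m=2,\ f\in L^\infty).
\]
The second statement rests on a sign property of the Gauss curvature of the graph of $u$. Gradient flows are considered in Section~\ref{sec:flow}. The cases which we could not settle, notably the vectorial Cantor part for $m\ge3$, are listed in Section~\ref{sec:end}.

\section{Preliminaries}

\subsection{General notation}

Matrices carry the Frobenius norm $|\cdot|$ and scalar product $A:B$. For a function $w$ and $h\in\bR^m$ we write $w_h=w(\cdot+h)$ and $\delta_hw=w_h-w$, and likewise for measures. We denote by $w^r(x)$ the average of $w$ over $B_r(x)$. When $w$ is multiplied by a compactly supported function, $h$ and $r$ are tacitly taken small enough for these expressions to be defined. The constants $c,C>0$ may change from line to line.

\subsection{Functions of bounded variation}

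We follow~\cite{AFP}. For $w\in BV_\loc(\Omega)^n$ we write $Dw=\nabla w\,\cL^m+D^sw$. The singular part is the sum of the Cantor part and of the jump part, which has density $[w]\otimes\nu_w$ with respect to $\cH^{m-1}$ on the jump set $J_w$. Here $[w]=w^+-w^-$. The jumps of several functions are always taken with the same orientation. By Alberti's theorem~\cite{Alberti}, the matrix $Dw/|Dw|$ has rank one $|D^sw|$-a.e.

We use three more standard facts. First, since $\delta_hw=\int_0^1(Dw\,h)_{sh}\dd s$,
\begin{equation}\label{eq:transl}
\int\chi\,|\delta_hw|\dd x\le\int_0^1\!\!\int\chi(x-sh)\dd|Dw\,h|(x)\dd s
\end{equation}
for every Borel function $\chi\ge0$ with compact support. Second, if $q\in L^1_\loc(\Omega)$, then
\begin{equation}\label{eq:density}
\lim_{r\to0}r^{1-m}\int_{B_r(x)}|q|=0
\end{equation}
for $\cH^{m-1}$-a.e.\ $x$ \cite[Sec.~2.4.3]{EG}, hence for $|Dw|$-a.e.\ $x$. Third, if $T$ is $C^1$ and Lipschitz, the chain rule~\cite[Thm.~3.96]{AFP} reads
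\begin{equation}\label{eq:chain}
D(T(w))=\Big(\int_0^1DT(w^-+s[w])\dd s\Big)Dw ,
\end{equation}
where $w^+=w^-$ is the approximate limit outside $J_w$.

The space $BD_\loc(\Omega)$ consists of the fields $z\in L^1_\loc(\Omega)^m$ for which $Ez=(Dz+Dz^T)/2$ is a Radon measure.

\subsection{Convex functions of measures}

Throughout, $\varrho\colon\bR^{n\times m}\to[0,\infty[$ is convex and $\varrho(A)\le C(1+|A|)$. We call it \emph{coercive} if $\varrho(A)\ge c|A|-C$. The recession function $\varrho^\infty(A)=\lim_{t\to\infty}\varrho(tA)/t$ is the support function of a compact convex set $Z$, and
\[
\varrho(A+B)-\varrho(A)\le\varrho^\infty(B),\qquad\partial\varrho^\infty(A)=\{S\in Z\colon S:A=\varrho^\infty(A)\}.
\]
For a measure $\mu=\mu^a\cL^m+\mu^s$ one sets $\varrho(\mu)=\varrho(\mu^a)\cL^m+\varrho^\infty(\mu^s/|\mu^s|)|\mu^s|$. This operation commutes with translations and is convex, also for convex combinations with Borel coefficients. It satisfies Jensen's inequality under mollification, and $\mu\mapsto\int\varphi\dd\varrho(\mu)$ is weakly-$*$ lower semicontinuous for $0\le\varphi\in C_c(\Omega)$, see~\cite{GS} and~\cite[Sec.~2.6]{AFP}.

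\section{Setting and main result}\label{sec:main}

Let $f\in BV_\loc(\Omega)^n$, let $\psi\colon\bR^n\to[0,\infty[$ be convex and $C^1$, and let $z\in L^1_\loc(\Omega)^{n\times m}$. For open $U\subset\Omega$ we consider
\begin{equation}\label{eq:energy}
\cE(w;U)=\varrho(Dw-z\cL^m)(U)+\int_U\psi(w-f).
\end{equation}
The shift $z$ is carried through the lemmas for use in Section~\ref{sec:TGV}; elsewhere it is zero. We say that $u\in BV_\loc(\Omega)^n$ is a \emph{local minimizer} if, for every $U\Subset\Omega$, $\cE(u;U)$ is finite and $\cE(u;U)\le\cE(u+v;U)$ for all $v\in BV(U)^n$ with compact support. We shall often consider data terms satisfying
\begin{equation}\label{eq:sconv}
\psi\in C^2,\qquad\lambda I\le D^2\psi\le\Lambda I,\qquad0<\lambda\le\Lambda .
\end{equation}
The assumption on the regularizer is the following.
\begin{itemize}
\item[(D)] For all unit vectors $a\in\bR^n$, $\nu\in\bR^m$ and all $S_0,S_1\in\partial\varrho^\infty(a\otimes\nu)$,
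\[
S_0\nu=S_1\nu\quad\Longrightarrow\quad S_0^Ta=S_1^Ta .
\]
\end{itemize}

\begin{thm}\label{thm:main}
Let $\varrho$ satisfy {\rm(D)} and let $u$ be a local minimizer of~\eqref{eq:energy} with $z=0$. Assume one of the following:
\begin{itemize}
\item[\rm(B1)] $u$ and $f$ are locally bounded, or $D\psi$ is bounded;
\item[\rm(B2)] \eqref{eq:sconv} holds and $f$ is locally bounded;
\item[\rm(B3)] \eqref{eq:sconv} holds and $n=1$.
\end{itemize}
Then
\begin{equation}\label{eq:main}
\big(D\psi(u^+-f^+)-D\psi(u^--f^-)\big)\cdot(u^+-u^-)\le0\qquad\cH^{m-1}\text{-a.e.\ on }J_u .
\end{equation}
In particular, $\cH^{m-1}(J_u\setminus J_f)=0$ if $\psi$ is strictly convex, and $|[u]|\le\sqrt{\Lambda/\lambda}\,|[f]|$ holds $\cH^{m-1}$-a.e.\ on $J_u$ under~\eqref{eq:sconv}.
\end{thm}

Assumption (B1) is the one made in~\cite{CL}. If $\psi\in C^2$, then \eqref{eq:main} is the inequality
\begin{equation}\label{eq:A}
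[u]\cdot\sA[u]\le[f]\cdot\sA[u],\qquad\sA=\int_0^1D^2\psi\big(u^--f^-+s[u-f]\big)\dd s,
\end{equation}
of~\cite[Thm.~3.1]{CL}.

We prove the theorem after four lemmas. In the first three, we fix $U\Subset\Omega$, $u\in BV(U)^n$ and $g\in L^1(U)^n$, and set
\[
\mu=Du-z\cL^m,\qquad N=Du/|Du|,\qquad\cP(\pi)=\varrho(\mu+\pi)(U)-\varrho(\mu)(U),
\]
where $\pi$ is any finite $\bR^{n\times m}$-valued measure on $U$. We only assume that
\begin{equation}\label{eq:EL}
\cP(Dv)\ge-\int g\cdot v\qquad\text{for all bounded }v\in BV(U)^n\text{ with compact support.}
\end{equation}
The first lemma provides the dual field. It is a variant of a classical description by means of Anzellotti's pairing~\cite{Anz,ACM}.

\begin{lemma}\label{lem:dual}
There exist a linear functional $\ell\le\cP$ on the finite measures and a Borel field $\sigma\colon U\to Z$ with $\Div\sigma=g$ such that:
\begin{itemize}
\item[\rm(i)] $\ell(F\cL^m)=\int\sigma:F$ for all $F\in L^1(U)^{n\times m}$;
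\item[\rm(ii)] $\ell(Dv)=-\int g\cdot v$ for all compactly supported $v\in BV(U)^n$ with $|g||v|\in L^1(U)$;
\item[\rm(iii)] $\varrho^\infty(N)-\sigma^r:N\to0$ in $L^1_\loc(U,|D^su|)$ as $r\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\cP$ is convex and $\cP(\pi)\le C|\pi|(U)$. By~\eqref{eq:EL} and the Hahn--Banach theorem, the form $Dv\mapsto-\int g\cdot v$, defined for bounded $v$ with compact support, has a linear extension $\ell\le\cP$. It is continuous for the total variation norm, and we define $\sigma\in L^\infty$ by (i). For a Borel set $B$ and a matrix $A$ we have $\int_B\sigma:A\le\cL^m(B)\varrho^\infty(A)$, so $\sigma\in Z$ a.e. Smooth $v$ give $\Div\sigma=g$. By the coarea formula, the componentwise truncations of a $BV$ function converge to it in the $BV$ norm, and (ii) follows.

Next, if $v$ is bounded and has compact support, then
\[
\int\sigma^r:\dd Dv=-\int g^r\cdot v\longrightarrow\ell(Dv).
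\]
Since $\sigma^r$ is uniformly bounded, truncation shows that $\int\sigma^r:\dd Dv\to\ell(Dv)$ for unbounded $v$ as well. Take $v=\varphi u$ with $\varphi\in C_c^\infty(U)$, $0\le\varphi\le1$. The absolutely continuous part of $Dv$ passes to the limit separately, by (i). Hence $\int\varphi\,\sigma^r:\dd D^su\to\ell(\varphi D^su)$. As $\cP(\pm\varphi D^su)=\pm\int\varphi\,\varrho^\infty(N)\dd|D^su|$, this limit equals $\int\varphi\,\varrho^\infty(N)\dd|D^su|$. The function in (iii) is non-negative, so (iii) is proved.
\end{proof}

From now on, $T$ denotes either the identity of $\bR^n$ or, if $n=1$, the function $\tanh$. In both cases $T$ is odd and $1$-Lipschitz, and $T(\xi)=T_0(\xi)\xi$ with a continuous $T_0$ taking values in $]0,1]$. The next lemma is the rigorous form of~\eqref{eq:formal}. As in~\cite{V1,CL}, the competitor is a convex combination of $u$ and of displaced copies of $u$.

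\begin{lemma}\label{lem:twopoint}
Let $0\le\varphi\in C_c^\infty(U)$, let $p$ be bounded and of class $W^{1,1}$ near the support of $\varphi$, and put $W=T(\delta_hu+p)$. If $T$ is the identity, assume that $g\in L^\infty$ or that $g,u\in L^2$. Then
\begin{equation}\label{eq:twopoint}
\int\varphi\,W\cdot\delta_hg\le-\int\delta_h\sigma:(W\otimes\nabla\varphi)-\int\varphi\,\vartheta\,\delta_h\sigma:(\delta_hz+\nabla p),
\end{equation}
where $\vartheta$ is a Borel function with values in $[0,1]$, equal to $1$ if $T$ is the identity.
\end{lemma}

\begin{proof}
We may assume $\varphi\le1/2$. By~\eqref{eq:chain}, $DW=\vartheta D(\delta_hu+p)$ with $\vartheta$ as stated. Setting $\gamma=\varphi\vartheta$, we get
\[
D(\varphi W)=\gamma\,\delta_h\mu+F\cL^m,\qquad F=W\otimes\nabla\varphi+\gamma(\delta_hz+\nabla p).
\]
The function $v=\varphi W-(\varphi W)_{-h}$ is admissible in Lemma~\ref{lem:dual}(ii), and $Dv=\pi+(F-F_{-h})\cL^m$, where
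\[
\mu+\pi=(1-\gamma-\gamma_{-h})\mu+\gamma\mu_h+\gamma_{-h}\mu_{-h}.
\]
By convexity and a change of variables,
\[
\cP(\pi)\le-\int(\gamma+\gamma_{-h})\dd\varrho(\mu)+\int\gamma\dd\varrho(\mu)_h+\int\gamma_{-h}\dd\varrho(\mu)_{-h}=0 .
\]
Therefore $\int\varphi W\cdot\delta_hg=\ell(Dv)\le\int\sigma:(F-F_{-h})=-\int\delta_h\sigma:F$.
\end{proof}

The following lemma is the only place where (D) is used. We average $\sigma$ over large discs orthogonal to the singular direction of $Du$. This device is inspired by the anisotropic kernels of Bouchut~\cite{Bouchut} and Ambrosio~\cite{Ambrosio} for transport equations.

\begin{lemma}\label{lem:comm}
Assume {\rm(D)}. Fix $e\in\bR^m$ with $|e|\le1$, and let $h=\eps e$. Then the fields
\[
V_\eps=(\delta_h\sigma)^TY_\eps,\qquad Y_\eps=\eps^{-1}T(\delta_hu),
\]
converge to $0$ locally weakly-$*$ as measures in $U$ when $\eps\to0$.
\end{lemma}

\begin{proof}
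By~\eqref{eq:transl}, for $0\le\chi\in C_c(U)$,
\[
\int\chi|V_\eps|\le\int_0^1\!\!\int(\chi|\delta_h\sigma|)(x-sh)\dd|Du|(x)\dd s .
\]
So $V_\eps$ is bounded in $L^1_\loc$. The contribution of $|\nabla u|\cL^m$ tends to zero, because $\sigma$ is bounded and its translates converge in measure. Any limit point $V$ thus satisfies $|V|\le C|D^su|$.

Let $\eta>0$. There is $C_\eta$ such that, for all $S_0,S_1,S\in Z$ and all unit vectors $a,\nu$,
\begin{equation}\label{eq:quantD}
|(S_1-S_0)^Ta|\le\eta+C_\eta\big(|(S_0-S)\nu|+|(S_1-S)\nu|+\varrho^\infty(a\otimes\nu)-a\cdot S\nu\big).
\end{equation}
Indeed, the bracket is continuous and non-negative. Where it vanishes, $S_0\nu=S_1\nu$ and $S_0,S_1\in\partial\varrho^\infty(a\otimes\nu)$, so the left-hand side vanishes by (D). Compactness gives~\eqref{eq:quantD}.

Now fix unit vectors $a,\nu$ and $R\ge1$. Let $\theta=|N-a\otimes\nu|$ and
\[
\bar\sigma(x)=\fint_{B_R\cap\nu^\perp}\sigma(x+\eps y)\dd\cH^{m-1}(y),\qquad\hat\sigma(x)=\fint_{-1}^1\bar\sigma(x+\eps s\nu)\dd s .
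\]
Both fields take values in $Z$. Let $\Phi\in C_c^1(U)^m$. For $y\in B_R\cap\nu^\perp$ we have $|Du\,y|\le R\theta|Du|$ and $\eps|\delta_{\eps y}Y_\eps|\le|\delta_{\eps y}u|+|\delta_{\eps y}u|_h$. Moving the average from $\sigma$ to $Y_\eps\otimes\Phi$ and using~\eqref{eq:transl}, we find
\[
\Big|\int\Phi\cdot V_\eps-\int\Phi\cdot(\delta_h\bar\sigma)^TY_\eps\Big|\le CR\int|\Phi|\,\theta\dd|Du|+o(1).
\]
The component of $Y_\eps$ orthogonal to $a$ contributes an error of the same form, since $Y_\eps$ is a multiple of $\delta_hu$ and $|D(u-(u\cdot a)a)|\le\theta|Du|$. Hence
\begin{equation}\label{eq:comm1}
\Big|\int\Phi\cdot V_\eps\Big|\le\frac1\eps\int|\Phi|\,|(\delta_h\bar\sigma)^Ta|\,|\delta_hu|+CR\int|\Phi|\,\theta\dd|Du|+o(1).
\end{equation}

The derivatives of $\bar\sigma$ in directions orthogonal to $\nu$ are bounded by $C/(R\eps)$. Since $\Div\bar\sigma$ is the corresponding average $\bar g$ of $g$, it follows that $|\partial_\nu(\bar\sigma\nu)|\le|\bar g|+C/(R\eps)$. Given $x'$ and $x$ with $|x-x'|\le\eps$, we move from $x'$ orthogonally to $\nu$ until we meet the line $x+\bR\nu$, and then along this line. This gives
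\[
|(\bar\sigma(x')-\hat\sigma(x))\nu|\le\frac CR+C\gamma_\eps(x),\qquad\gamma_\eps(x)=\min\Big\{1,\ \eps^{1-m}\int_{B_{2R\eps}(x)}|g|\Big\}.
\]
The argument is immediate for smooth $\sigma$. By mollification, the bound holds in general for a.e.\ $x'$ and all such $x$. We apply~\eqref{eq:quantD} with $S_0=\bar\sigma(x')$, $S_1=\bar\sigma(x'+h)$ and $S=\hat\sigma(x)$, where $x$ is any point of the segment $[x',x'+h]$. By~\eqref{eq:transl}, the first term on the right of~\eqref{eq:comm1} is then at most
\[
\int|\Phi|\Big(\eta+CC_\eta\big(R^{-1}+\gamma_\eps+\theta+\varrho^\infty(N)-\hat\sigma:N\big)\Big)\dd|Du|+o(1).
\]
Here $\gamma_\eps\to0$ holds $|Du|$-a.e.\ by~\eqref{eq:density}. Moreover, $0\le\varrho^\infty(N)-\hat\sigma:N\le C_R(\varrho^\infty(N)-\sigma^{2R\eps}:N)$, which tends to zero in $L^1_\loc(|D^su|)$ by Lemma~\ref{lem:dual}(iii). As $V$ is singular with respect to $\cL^m$, we conclude that
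\[
\frac{\mathrm d|V|}{\mathrm d|D^su|}\le\eta+\frac{CC_\eta}R+C(C_\eta+R)\,|N-a\otimes\nu|\qquad|D^su|\text{-a.e.}
\]
The constants do not depend on $(a,\nu)$. By Alberti's theorem, the infimum of the last term over a countable dense set of pairs $(a,\nu)$ is zero $|D^su|$-a.e. Letting $R\to\infty$ and then $\eta\to0$, we obtain $V=0$.
\end{proof}

The last lemma identifies the limit of the data term. It does not involve minimality.

\begin{lemma}\label{lem:slice}
Let $w\in BV(U)^n$ and let $q\colon U\to\bR^n$ be a continuous function of finitely many $BV$ functions. Suppose that there is a vector-valued $BV$ function $b$ such that $\delta_hq\cdot T(\delta_hw)\ge-|\delta_hb|$ for all $h$. Then, for $0\le\varphi\in C_c(U)$ and $e\in\bR^m$,
\[
\liminf_{\eps\to0^+}\frac1\eps\int\varphi\,\delta_{\eps e}q\cdot T(\delta_{\eps e}w)\ge\int_{J_w}\varphi\,[q]\cdot T([w])\,|e\cdot\nu_w|\dd\cH^{m-1},
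\]
and the negative part of the last integrand is integrable.
\end{lemma}

\begin{proof}
By scaling we may take $|e|=1$. In dimension one all the functions are bounded and have one-sided limits, and the quotient equals
\[
\int\Big(\fint_{t-\eps}^t\varphi\,T_0(\delta_\eps w)\,\delta_\eps q\dd s\Big)\cdot\dd Dw(t).
\]
The inner average converges boundedly to $\varphi\,T_0([w])[q]$ at $t$, which vanishes outside a countable set. So the quotient converges to $\sum_{J_w}\varphi\,[q]\cdot T([w])$.

In general we apply this on almost every line parallel to $e$. On each line the quotient is bounded below by $-\|\varphi\|_\infty$ times the variation of $b$ on the line, which is an integrable function of the line. We conclude by Fatou's lemma, the slicing theorem~\cite[Thm.~3.108]{AFP} and the area formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $U\Subset\Omega$ and let $g=D\psi(u-f)$. For bounded $v$ with compact support and $0<s<1$, convexity and minimality give
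\[
s\cP(Dv)\ge\cP(sDv)\ge-\int\big(\psi(u-f+sv)-\psi(u-f)\big).
\]
Dividing by $s\to0$ we get~\eqref{eq:EL}. We now choose $T$ so that Lemmas~\ref{lem:twopoint} and~\ref{lem:slice} apply, with $w=u$ and $q=g$.

Under (B1), $T$ is the identity. Then $g$ is bounded and $\delta_hg\cdot\delta_hu\ge-C|\delta_hu|$.

Under (B2), $T$ is again the identity. The energy is finite, so $u,g\in L^2\cap BV$ on $U$. Since $D\psi$ is monotone, $\delta_hg\cdot\delta_hu\ge\delta_hg\cdot\delta_hf\ge-C|\delta_hg|$.

Under (B3), $T=\tanh$. Then $g\in BV(U)$ and $\delta_hg\,T(\delta_hu)\ge-|\delta_hg|$.

We write~\eqref{eq:twopoint} with $p=0$, $z=0$ and $h=\eps e$, and divide by $\eps$. The right-hand side becomes $-\int V_\eps\cdot\nabla\varphi$. Lemmas~\ref{lem:comm} and~\ref{lem:slice} yield
\[
\int_{J_u}\varphi\,[g]\cdot T([u])\,|e\cdot\nu_u|\dd\cH^{m-1}\le0 .
\]
As $\varphi\ge0$ is arbitrary and $e$ may run through a basis, \eqref{eq:main} follows. If $\psi$ is strictly convex, \eqref{eq:main} is incompatible with $[f]=0\ne[u]$. The last assertion follows from~\eqref{eq:A} and the Cauchy--Schwarz inequality.
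\end{proof}

\section{Admissible regularizers}\label{sec:reg}

\subsection{Examples}

If $S\in\partial\varrho^\infty(a\otimes\nu)$, then $S^Ta$ is a subgradient at $\nu$ of $\xi\mapsto\varrho^\infty(a\otimes\xi)$. So (D) holds whenever these functions are differentiable away from $0$. This is condition (D2) of~\cite[Thm.~4.1]{CL}. The other condition (D1) of that theorem, which concerns $\varrho$ at matrices of every rank, is therefore not needed for the jump estimate.

In particular, Theorem~\ref{thm:main} applies to every norm which depends only on the singular values, since then $\varrho(a\otimes\xi)=c|a||\xi|$. This includes the Spectral norm and all the Ky Fan norms.

Condition (D) is strictly weaker than (D2). For $n=m\ge2$, two subgradients of the norm $|A|+|\Tr A|$ at a non-zero matrix differ by a multiple of $I$. Hence (D) holds, whereas (D2) fails for $a\perp\nu$. For $n=1$, (D) says that $\varrho^\infty$ is differentiable away from $0$. For $m=1$ it always holds.

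\subsection{Necessity of the condition}

It is known that the $\ell^1$ norm can create jumps~\cite{LMM}. The following statement identifies all the norms for which the jump estimate fails.

\begin{thm}\label{thm:sharp}
Let $\varrho$ be positively $1$-homogeneous, $\psi=\frac12|\cdot|^2$ and $z=0$. Then {\rm(D)} holds if and only if, for every bounded $f\in BV_\loc(\Omega)^n$, every local minimizer $u$ satisfies $|[u]|\le|[f]|$ at $\cH^{m-1}$-a.e.\ point of $J_u$. If $n=1$ and {\rm(D)} fails, one can even have $\cH^{m-1}(J_u\setminus J_f)>0$.
\end{thm}

\begin{proof}
Sufficiency is contained in Theorem~\ref{thm:main}. Suppose that (D) fails for $a,\nu,S_0,S_1$, and put $S=(S_0+S_1)/2$ and $B=(S_1-S_0)/2$. Then $B\nu=0$, so the non-zero vector $B^Ta$ is orthogonal to $\nu$. Choose orthonormal coordinates with $0\in\Omega$, $e_m=\nu$ and $e_1=B^Ta/|B^Ta|$. Then $b=Be_1$ satisfies $a\cdot b>0$, and we let $t=|b|^2/(a\cdot b)$.

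Pick $S_-\in\partial\varrho(-a\otimes\nu)$ and a smooth $2\pi$-periodic function $s=s(x_1)$ with $|s|\le1$ and $s'=1$ near $0$. Let $\chi$ be the characteristic function of $\{\sin x_m>0\}$, let $\gamma=(1+\cos x_m)/2$, and define
\[
u=t\chi a,\qquad\sigma=\gamma(S+\chi sB)+(1-\gamma)S_-,\qquad g=\Div\sigma=\gamma'(S-S_-)\nu+\gamma\chi s'b .
\]
The datum $f=u-g$ is bounded and belongs to $BV_\loc$.

The field $\sigma$ takes values in $Z$, and $\sigma\nu$ is smooth. It equals $S\nu$ on the hyperplanes where $[u]=ta$, and $S_-\nu$ on those where $[u]=-ta$. Consequently, for $v\in BV(U)^n$ with compact support,
\[
\varrho(Du+Dv)(U)\ge\int_U\sigma^r:\dd Du-\int g^r\cdot v\ \xrightarrow[r\to0]{}\ \varrho(Du)(U)-\int g\cdot v .
\]
Since $\frac12|g+v|^2\ge\frac12|g|^2+g\cdot v$, the function $u$ is a local minimizer. On $\{x_m=0\}$, near the origin, $[f]=ta-b$, and so $|[f]|^2=|[u]|^2-|b|^2$. If $n=1$, then $ta=b$ and $f$ does not jump there.
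\end{proof}

The example is periodic, and the same computation shows that $u$ is the global minimizer on the corresponding torus.

\section{Higher order regularizers}\label{sec:TGV}

Consider a regularizer of inf-convolution type,
\[
\cR(w)=\min_z\ \varrho(Dw-z\cL^m)(\Omega)+\cR_2(z),
\]
where $\cR_2$ is any functional which is finite only if the rows of $z$ belong to $BD_\loc(\Omega)$. The second order TGV corresponds to $\varrho=\alpha_1|\cdot|$ and $\cR_2(z)=\alpha_0|Ez|(\Omega)$. On bounded Lipschitz domains, TGV of every order has this form, with the minimum attained~\cite{BH}. So do the non-symmetrized TGV and the infimal convolution total variation considered in~\cite[Sec.~6]{CL}.

If $u$ minimizes $\cR(w)+\int_\Omega\psi(w-f)$ with finite energy and $z$ is optimal for $u$, then $u$ is a local minimizer of~\eqref{eq:energy}. We shall not vary $z$, which is why $\cR_2$ needs no smoothness. The next theorem thus covers all these models.

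\begin{thm}\label{thm:TGV}
Suppose that the rows of $z$ belong to $BD_\loc(\Omega)$ and that $\varrho^\infty$ is differentiable at every matrix of rank one. Let $u$ be a local minimizer of~\eqref{eq:energy}, and assume one of {\rm(B1)--(B3)}. Then all the conclusions of Theorem~\ref{thm:main} hold.
\end{thm}

For instance, scalar TGV denoising with the quadratic data term satisfies $|[u]|\le|[f]|$ for every $f\in BV(\Omega)\cap L^2(\Omega)$.

The difference quotients of $z$ need not be bounded in $L^1$. We use instead the following identity, of a kind familiar in the theory of $BD$ (see~\cite{ACD}). For a kernel $k$ we write $k_\eps=\eps^{-m}k(\cdot/\eps)$.

\begin{lemma}\label{lem:BD}
Let $k(y)=(1-|y|^{-m})\,y/(m\cL^m(B_1))$ in $B_1$, and $k=0$ elsewhere. For $z\in BD_\loc(\Omega)$,
\[
z^\eps-z=\eps\,\big(2Ez-(\Tr Ez)I\big)*k_\eps .
\]
\end{lemma}

\begin{proof}
The field $k$ is integrable and $\Div k=\chi_{B_1}/\cL^m(B_1)-\delta$, with $\delta$ the Dirac mass. Hence $z^\eps-z=\eps\,Dz*k_\eps$ as distributions. Being radial, $k$ is a gradient, so $\partial_ik^j=\partial_jk^i$ and $Dz^T*k_\eps=(\Div z)*k_\eps$. It remains to write $Dz=2Ez-Dz^T$.
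\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:TGV}]
Condition (D) holds trivially. We choose $U$, $g$ and $T$ as in the proof of Theorem~\ref{thm:main}, and obtain~\eqref{eq:EL} in the same way. The new point is to estimate the last term in~\eqref{eq:twopoint}.

By Lemma~\ref{lem:dual}(iii), the non-negative function $\varrho^\infty(N(x))-\sigma(x+\eps y):N(x)$ tends to zero in $L^1_\loc$ for the measure $|D^su|\otimes\cL^m$ in $(x,y)$. When $N(x)$ has rank one, $D\varrho^\infty(N(x))$ is the only maximizer of $S:N(x)$ on the compact set $Z$. Passing to a.e.\ convergent subsequences, we deduce that
\begin{equation}\label{eq:strong}
\sigma(x+\eps y)\to D\varrho^\infty(N(x))\qquad\text{locally in }|D^su|\otimes\cL^m\text{-measure.}
\end{equation}
Let $\zeta$ be the part of $|Ez|$ which is singular with respect to $|D^su|$. If the functions $\omega_\eps\ge0$ are uniformly bounded and tend to zero locally in $|D^su|$-measure, then
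\begin{equation}\label{eq:zeta}
\limsup_{\eps\to0}\int\varphi\,\omega_\eps\dd|Ez|\le C\int\varphi\dd\zeta .
\end{equation}
We claim that, with $h=\eps e$ and $C$ independent of $\varphi\ge0$,
\begin{equation}\label{eq:claim}
\limsup_{\eps\to0}\fint_{B_1}\frac1\eps\int\varphi\,T(\delta_hu)\cdot\delta_hg\dd x\dd e\le C\int\varphi\dd\zeta .
\end{equation}
Note that the bound on $V_\eps$ in Lemma~\ref{lem:comm} is uniform in $e$, so its conclusion can be averaged over $e$.

\emph{Cases {\rm(B1)} and {\rm(B2)}.} We use~\eqref{eq:twopoint} with $p=0$ and $\vartheta=1$. A change of variables gives
\[
-\int\varphi\,\delta_h\sigma:\delta_hz=\int\sigma:(\varphi\,\delta_hz+\varphi_{-h}\,\delta_{-h}z)=\int\varphi\,\sigma:(z_h+z_{-h}-2z)+o(\eps),
\]
uniformly in $e$. The average over $e$ is $2\int\varphi\,\sigma:(z^\eps-z)+o(\eps)$. By Lemma~\ref{lem:BD}, applied to each row, it is at most
\[
C\eps\int\varphi\,\omega_\eps\dd|Ez|+o(\eps),\qquad\omega_\eps(x)=\Big|\int\sigma(x+\eps y)\otimes k(y)\dd y\Big| .
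\]
Since $\int k=0$, \eqref{eq:strong} shows that~\eqref{eq:zeta} applies. Together with Lemma~\ref{lem:comm}, this proves~\eqref{eq:claim}.

\emph{Case {\rm(B3)}.} We use~\eqref{eq:twopoint} with $p(x)=\int_0^1z^\eps(x+sh)\cdot h\dd s$. This choice cancels the skew-symmetric part of $Dz^\eps$:
\[
\delta_hz+\nabla p=\delta_h(z-z^\eps)+2\int_0^1(Ez^\eps)_{sh}\,h\dd s .
\]
Let $\kappa(y)=|y|^{1-m}\chi_{B_2}(y)$ and $q=|Ez|*\kappa_\eps$. By Lemma~\ref{lem:BD}, $|\delta_hz+\nabla p|\le C\eps(q+q_h)$. The last term in~\eqref{eq:twopoint} is thus at most $C\eps\int\varphi\,\omega_\eps\dd|Ez|+o(\eps)$, where now
\[
\omega_\eps(x)=\int\big(\kappa(y)+\kappa(y+e)\big)\,|\sigma(x+\eps y+\eps e)-\sigma(x+\eps y)|\dd y .
\]
Again~\eqref{eq:zeta} applies, by~\eqref{eq:strong}.

It remains to replace $W$ by $T(\delta_hu)$ in the other two terms of~\eqref{eq:twopoint}. We have $|W-T(\delta_hu)|\le\min\{2,|p|\}$. Since $p/\eps\to z\cdot e$ in $L^1_\loc$ and $\delta_h\sigma\to0$ boundedly in measure, $\int|\delta_h\sigma||p||\nabla\varphi|=o(\eps)$. By~\eqref{eq:transl} and~\eqref{eq:density},
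\[
\frac1\eps\int\varphi\min\{2,|p|\}\,|\delta_hg|\le C\int_U\min\Big\{1,\ \eps^{1-m}\int_{B_{2\eps}(x)}|z|\Big\}\dd|Dg|(x)\longrightarrow0 .
\]
After division by $\eps$, all these error terms are bounded uniformly in $e$. Hence~\eqref{eq:claim} follows from Lemma~\ref{lem:comm} and Fatou's lemma.

\emph{Conclusion.} The inner quotient in~\eqref{eq:claim} is bounded below uniformly in $e$ and $\eps$. Lemma~\ref{lem:slice} and Fatou's lemma give
\[
\int_{J_u}\varphi\,[g]\cdot T([u])\dd\cH^{m-1}\le C\int\varphi\dd\zeta\qquad\text{for all }0\le\varphi\in C_c^\infty(U).
\]
The left-hand side therefore defines a Radon measure. It is absolutely continuous with respect to $|D^su|$, hence singular with respect to $\zeta$. It must be non-positive, which is~\eqref{eq:main}.
\end{proof}

\section{The Cantor part}\label{sec:Cantor}

\subsection{Statements and approximation}

From now on $\varrho$ is coercive, and $\cR(w)=\varrho(Dw)(\Omega)$ for $w\in BV_\loc(\Omega)^n$, with $\cR=\infty$ elsewhere. In this section $f\in BV_\loc(\Omega)^n$, $\psi$ satisfies~\eqref{eq:sconv}, and $u$ minimizes $\cR(w)+\int_\Omega\psi(w-f)$ with finite energy. The open set $\Omega$ is arbitrary.

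\begin{thm}\label{thm:scalar}
Let $n=1$ and $m\ge1$. Assume that, outside some ball, $\varrho$ is locally $C^{1,1}$ and
\begin{equation}\label{eq:hess}
|D^2\varrho(A)|\le C/|A| .
\end{equation}
Then $D^su=\theta D^sf$ for a Borel function $\theta\colon\Omega\to[0,1]$.
\end{thm}

Assumption~\eqref{eq:hess} holds for the total variation, for its Huber regularization, for the area integrand, and for every norm which is $C^{1,1}$ away from $0$.

\begin{thm}\label{thm:planar}
Let $m=2$, $n\ge2$, $\varrho=|\cdot|$ and $f\in L^\infty(\Omega)^n$. If $\psi$ is a multiple of $|\cdot|^2$, then $|D^su|\le|D^sf|$. For general $\psi$, one has $|D^su|\le\sqrt{\Lambda/\lambda}\,|D^sf|$ provided $u\in L^\infty(\Omega)^n$.
\end{thm}

In both cases, if $f$ is of class $W^{1,1}_\loc$ or $SBV_\loc$ in an open subset of $\Omega$, then so is $u$.

We first treat $\psi=\frac1{2t}|\cdot|^2$ with $t>0$, and denote the energy by $\cE_t$. General data terms are deduced in Section~\ref{sec:genpsi}. As in~\cite{Porretta,LR}, we differentiate a regularized equation. With $\eta_\eps$ a standard even mollifier, we put
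\[
\varrho_\eps=\varrho*\eta_\eps+\tfrac\eps2|\cdot|^2\quad\text{for Theorem~\ref{thm:scalar}},\qquad\varrho_\eps=\sqrt{\eps^2+|\cdot|^2}+\tfrac\eps2|\cdot|^2\quad\text{for Theorem~\ref{thm:planar}}.
\]
These integrands are smooth and uniformly convex, with bounded Hessian. They satisfy $\varrho_\eps\ge\varrho+\frac\eps2|\cdot|^2$ and converge to $\varrho$ locally uniformly.

Let $\Omega_j\Subset\Omega$ be smooth open sets increasing to $\Omega$. Let $f_j=f*\eta_{r_j}$, with $r_j\to0$ and $r_j<\operatorname{dist}(\Omega_j,\partial\Omega)$. Let $u_j$ be the minimizer in $H^1(\Omega_j)^n$ of
\[
\int_{\Omega_j}\varrho_{\eps_j}(Dw)+\frac1{2t}|w-f_j|^2 .
\]

\begin{lemma}\label{lem:approx}
If $\eps_j\to0$ fast enough, then $\eps_j\|Df_j\|_{L^\infty(\Omega_j)}\to0$ and $u_j\to u$ in $L^1_\loc$. Moreover, for $U\Subset\Omega$ and $j$ large,
\begin{equation}\label{eq:bound}
\int_U|Du_j|+\eps_j|Du_j|^2\le C_U\big(1+\cE_t(u)\big),
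\end{equation}
where $C_U$ depends only on $U$ and $\varrho$.
\end{lemma}

\begin{proof}
Use $u*\eta_{r_j}$ as a competitor. With $\varrho$ in place of $\varrho_{\eps_j}$, its energy is at most $\cE_t(u)$ by Jensen's inequality. Its gradient is bounded on $\Omega_j$, so for $\eps_j$ small the energy of $u_j$ is at most $\cE_t(u)+1/j$. This gives~\eqref{eq:bound} and compactness in $L^1_\loc$. By lower semicontinuity every limit point minimizes $\cE_t$, and by strict convexity it equals $u$.
\end{proof}

By classical regularity theory, $u_j\in H^2_\loc(\Omega_j)^n$, and $u_j$ is smooth when $m=2$, for every $n$ \cite{Morrey}. It solves
\begin{equation}\label{eq:ELj}
u_j-f_j=t\Div D\varrho_{\eps_j}(Du_j).
\end{equation}

\subsection{Scalar case}

The singular part is not semicontinuous. Following~\cite{LR,GrL}, we reach it through convex functions which vanish up to a large level $K$. The profile below makes it possible to localize the estimate. For $K>0$ let
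\[
G_K(s)=s-K-K\log(s/K)\quad\text{for }s>K,\qquad G_K(s)=0\quad\text{for }s\le K .
\]
Then $G_K$ is convex, $0\le G_K(s)\le s_+=G_K^\infty(s)$, and $G_K'$ is Lipschitz. For $s>K$ we have $G_K'(s)^2/G_K''(s)\le s^2/K$.

\begin{proof}[Proof of Theorem~\ref{thm:scalar} for $\psi=\frac1{2t}|\cdot|^2$]
Fix a unit vector $e$ and $\varphi\in C_c^\infty(\Omega)$. By~\eqref{eq:ELj}, the function $v=\partial_eu_j\in H^1_\loc$ solves
\[
v-\partial_ef_j=t\Div(M\nabla v),\qquad M=D^2\varrho_{\eps_j}(Du_j)\ge0 .
\]
If $K$ exceeds a constant depending only on $\varrho$, then \eqref{eq:hess} gives $|M|\le C(1/v+\eps_j)$ on $\{v>K\}$. We test the equation with $\varphi^2G_K'(v)$. Convexity of $G_K$ and Young's inequality yield
\begin{align*}
\int\varphi^2\big(G_K(v)-G_K(\partial_ef_j)\big)
&\le-t\int\Big(\varphi^2G_K''(v)\,M\nabla v\cdot\nabla v+2\varphi\,G_K'(v)\,M\nabla v\cdot\nabla\varphi\Big)\\
&\le t\int_{\{v>K\}}\frac{G_K'(v)^2}{G_K''(v)}\,M\nabla\varphi\cdot\nabla\varphi
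\ \le\ \frac{Ct}K\int\big(|v|+\eps_jv^2\big)|\nabla\varphi|^2 .
\end{align*}
We let $j\to\infty$, using lower semicontinuity for $u_j$, Jensen's inequality for $f_j$, and~\eqref{eq:bound}:
\begin{equation}\label{eq:GK}
\int\varphi^2\dd G_K(e\cdot Du)\le\int\varphi^2\dd G_K(e\cdot Df)+\frac{C_\varphi\,t}K\big(1+\cE_t(u)\big).
\end{equation}
Here $C_\varphi$ depends only on $\varphi$ and $\varrho$. As $K\to\infty$, the absolutely continuous parts disappear by dominated convergence. We are left with $(e\cdot D^su)_+\le(e\cdot D^sf)_+$ as measures.

In particular $|D^su|\ll|D^sf|$. Let $\xi$ and $\xi_0$ be the densities of $D^su$ and $D^sf$ with respect to $|D^sf|$. Almost everywhere, $e\cdot\xi\le(e\cdot\xi_0)_+$ for all $e$ in a countable dense set of directions. The right-hand side is the support function of the segment $[0,\xi_0]$, so $\xi$ lies on this segment.
\end{proof}

\subsection{Vectorial case in the plane}

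For systems, the term of the differentiated equation which is quadratic in $D^2u$ has no sign in general, see~\cite[Remark~1]{LR}. We replace it by a null Lagrangian, the Gauss curvature of the surface $x\mapsto(Kx,u(x))$ in $\bR^{2+n}$. Signs of curvatures associated with planar $p$-harmonic maps were studied, for other purposes, in~\cite{Adamowicz}.

In the next lemma $u$ is any smooth map from a planar open set to $\bR^n$, $n\ge2$, and $0<\eps\le1\le K$. We write
\begin{gather*}
A=Du,\qquad w=|A|,\qquad v=\sqrt{\eps^2+w^2},\qquad\tau=\eps v,\qquad\sigma=D\varrho_\eps(A)=\frac{1+\tau}vA,\qquad g=\Div\sigma,\\
p=\sqrt{K^2+w^2},\qquad P=(K^2I+A^TA)^{1/2},\qquad\alpha=1-\frac{K^2}{\det P}.
\end{gather*}
Since $Kp\le\det P\le p^2$, we have
\begin{equation}\label{eq:alpha}
\frac{K^2}{p^2}\le1-\alpha\le\frac Kp,\qquad0\le\alpha\le\min\Big\{1,\frac wK\Big\}.
\end{equation}
Finally, let $H=(|D^2u|^2-|\nabla w|^2)^{1/2}$ where $A\ne0$, and $H=0$ elsewhere. Thus $H^2$ is the sum of the squared norms of the components of $\partial_1A$ and $\partial_2A$ orthogonal to $A$.

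\begin{lemma}\label{lem:Gauss}
Suppose that $g$ is bounded. There is a smooth field $\omega=(\omega_1,\omega_2)$ such that $|\omega|\le CwH/p^2$ and
\begin{equation}\label{eq:Gauss}
\partial_2\omega_1-\partial_1\omega_2+g\cdot(\sigma\nabla\alpha)\ge c\,\frac{K^2H^2}{p^4}-C\Big(\frac vK+\tau+\tau^2\Big).
\end{equation}
The constants depend only on $n$ and on a bound for $\|g\|_\infty$.
\end{lemma}

\begin{proof}
\emph{The connection form.} Let $M$ be the $(2+n)\times2$ matrix with blocks $KI$ and $A$. The columns $X_1,X_2$ of $X=MP^{-1}$ are an orthonormal tangent frame of the surface. We set $\omega_k=X_1\cdot\partial_kX_2$. The matrix $X^TM=P$ is symmetric. Differentiating the identity $X_1\cdot M_2=X_2\cdot M_1$ gives
\[
(\Tr P)\,\omega_k=X_1\cdot\partial_kM_2-X_2\cdot\partial_kM_1=B_{12}-B_{21},\qquad B=P^{-1}A^T\partial_kA .
\]
As $P^{-1}A^TA$ is symmetric, only the component of $\partial_kA$ orthogonal to $A$ contributes. Since $|AP^{-1}|\le\sqrt2\,w/p$ and $\Tr P\ge p$, the bound on $\omega$ follows.

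Let $\Pi$ be the projection onto the normal space. The tangential parts of $\partial_kX_1$ and $\partial_lX_2$ are orthogonal, and $\Pi\partial_kX=(\Pi\partial_kM)P^{-1}$. This gives the Gauss equation
\[
\cK:=\partial_2\omega_1-\partial_1\omega_2=\partial_2X_1\cdot\partial_1X_2-\partial_1X_1\cdot\partial_2X_2=\frac{|\Pi(0,u_{12})|^2-\Pi(0,u_{11})\cdot\Pi(0,u_{22})}{\det P},
\]
where $u_{kl}=\partial_k\partial_lu$. The last expression is invariant under orthogonal changes of coordinates in $\bR^2$ and $\bR^n$, and so are the other terms of~\eqref{eq:Gauss}.

\emph{Diagonal form.} At a given point we may therefore assume that $A$ is diagonal, with entries $ws_1$ and $ws_2$, where $s_1,s_2\ge0$ and $s_1^2+s_2^2=1$. Put $p_i=(K^2+w^2s_i^2)^{1/2}$ for $i=1,2$, and $p_i=K$ for $i\ge3$. Let $\beta=1-\alpha$. Then
\[
\cK=\beta\sum_{i=1}^n\frac{(u^i_{12})^2-u^i_{11}u^i_{22}}{p_i^2},\qquad\partial_k\alpha=\beta w\sum_{i=1}^2\frac{s_iu^i_{ik}}{p_i^2},
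\]
and
\begin{equation}\label{eq:sp}
s_i/p_i\le1/p\le1/p_l\qquad\text{for }i,l\in\{1,2\}.
\end{equation}
Introduce
\[
b=\frac{v\,g}{1+\tau},\qquad\kappa=\frac{w^2}{v^2(1+\tau)},\qquad\theta=|\sigma|^2=\kappa(1+\tau)^3 .
\]
The equation $\Div\sigma=g$ reads
\[
\Delta u^k=b^k+\kappa s_k(s_1u^1_{1k}+s_2u^2_{2k})\quad(k=1,2),\qquad\Delta u^i=b^i\quad(i\ge3).
\]
Consequently,
\begin{equation}\label{eq:split}
\frac{\cK+g\cdot(\sigma\nabla\alpha)}\beta=Q_1+Q_2+\sum_{i\ge3}\frac{|D^2u^i|^2-(b^i)^2}{2K^2},
\end{equation}
where, with $x=u^1_{11}$ and $y=u^2_{12}$,
\[
Q_1=\frac{y^2}{p_2^2}-\frac{x\,u^1_{22}}{p_1^2}+\theta b^1s_1\Big(\frac{s_1x}{p_1^2}+\frac{s_2y}{p_2^2}\Big),
\]
and $Q_2$ is obtained by exchanging the indices $1$ and $2$.

\emph{Positivity.} Let $d=1-\kappa s_1^2$, so that $u^1_{22}=-d\,x+\kappa s_1s_2y+b^1$. Then
\[
Q_1=\Big\{\frac{d\,x^2}{p_1^2}+\frac{y^2}{p_2^2}-\frac{\kappa s_1s_2xy}{p_1^2}\Big\}-b^1\Big(\frac{d\,x}{p_1^2}-\frac{\kappa s_1s_2y}{p_2^2}\Big)+(\theta-\kappa)b^1s_1\Big(\frac{s_1x}{p_1^2}+\frac{s_2y}{p_2^2}\Big).
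\]
Set $\xi=\sqrt d\,|x|/p_1$ and $\eta=|y|/p_2$. Since $d\ge s_2^2$, \eqref{eq:sp} shows that the expression in braces is at least $\xi^2+\eta^2-\xi\eta\ge\frac12(\xi^2+\eta^2)$. The second term is bounded in absolute value by $Cv(\xi+\eta)/K$. For the third we use $0\le\theta-\kappa\le3\tau(1+\tau)$, $d\ge\tau/(1+\tau)$ and $v\le p$. By~\eqref{eq:sp}, it is bounded by
\[
\frac{(\theta-\kappa)|b|}{p\sqrt d}\,(\xi+\eta)\le3\|g\|_\infty\sqrt{\tau(1+\tau)}\,(\xi+\eta).
\]
Hence $Q_1\ge\frac14(\xi^2+\eta^2)-C(v^2/K^2+\tau+\tau^2)$.

In the same coordinates, $H^2\le H_1^2+H_2^2+\sum_{i\ge3}|D^2u^i|^2$, with equality if $A\ne0$, where
\[
H_1^2=(s_2x-s_1y)^2+y^2+(u^1_{22})^2\le C\big(d\,x^2+y^2+|b|^2\big)\le Cp^2(\xi^2+\eta^2)+Cv^2
\]
and $H_2$ is defined symmetrically. So the right-hand side of~\eqref{eq:split} is at least $cH^2/p^2-C(v^2/K^2+\tau+\tau^2)$. We multiply by $\beta$ and use~\eqref{eq:alpha} and $v\le p$ to obtain~\eqref{eq:Gauss}.
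\end{proof}

For a single $K$, the positive term in~\eqref{eq:Gauss} is too weak at large $w$ to absorb the error due to a cut-off. We remedy this by averaging over $K$.

\begin{proof}[Proof of Theorem~\ref{thm:planar} for $\psi=\frac1{2t}|\cdot|^2$]
Projecting the values of $u_j$ onto the ball of radius $\|f\|_\infty$ does not increase the energy, so $|u_j|\le\|f\|_\infty$. We apply Lemma~\ref{lem:Gauss} to $u_j$, with $\eps=\eps_j$. By~\eqref{eq:ELj}, $g=(u_j-f_j)/t$ is bounded uniformly in $j$.

Let $\varphi\in C_c^\infty(U)$ with $U\Subset\Omega$. The constants below may depend on $\varphi$, but not on $j$, $K$ or $L$. Integrating by parts,
\[
\int\varphi^2\alpha\,\sigma:Dg=-\int\varphi^2\alpha|g|^2-\int\varphi^2g\cdot(\sigma\nabla\alpha)-2\int\varphi\,\alpha\,g\cdot(\sigma\nabla\varphi).
\]
We insert~\eqref{eq:Gauss}, integrate the curl of $\omega$ by parts, and use $\alpha|\sigma|\le w/K+\tau$:
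\begin{equation}\label{eq:oneK}
\int\varphi^2\alpha\,\sigma:Dg\le\int_U\Big(C|\varphi|\frac{wH}{p^2}-c\,\varphi^2\frac{K^2H^2}{p^4}\Big)+C\int_U\Big(\frac vK+\tau+\tau^2\Big).
\end{equation}
Fix $L\ge1$. We average~\eqref{eq:oneK} with respect to the probability measure $LK^{-2}\dd K$ on $[L,\infty[$, and denote averages by $\langle\cdot\rangle$. With $q=\sqrt{L^2+w^2}$,
\[
\Big\langle\frac1{p^2}\Big\rangle\le\frac1{q^2},\qquad\Big\langle\frac{K^2}{p^4}\Big\rangle\ge L\int_q^{2q}\frac{\mathrm dK}{(K^2+w^2)^2}\ge\frac L{25q^3}.
\]
By Young's inequality, the average of the first integrand on the right of~\eqref{eq:oneK} is at most $Cw^2/(Lq)\le Cw/L$. By~\eqref{eq:bound}, $\int_Uv\le C$ and $\int_U(\tau+\tau^2)\to0$. Therefore
\begin{equation}\label{eq:averaged}
\limsup_{j\to\infty}\int\varphi^2\langle\alpha\rangle\,\sigma:(Du_j-Df_j)\le\frac CL .
\end{equation}

We have $\langle\alpha\rangle\,\sigma:Df_j\le(1+\eps_jv)|Df_j|$, and $\eps_j\int_Uv|Df_j|\to0$ by Lemma~\ref{lem:approx}. On the other hand, by~\eqref{eq:alpha},
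\[
\langle\alpha\rangle\,\sigma:Du_j\ge\Big\langle1-\frac Kp\Big\rangle\frac{w^2}{\sqrt{1+w^2}} ,
\]
and the average on the right tends to $1$ as $w\to\infty$. Given $0<\delta<1$, this expression is thus at least $(1-\delta)(w-R)_+$ for some $R=R(\delta,L)$. The function $A\mapsto(|A|-R)_+$ is convex, with recession function $|A|$. Lower semicontinuity and~\eqref{eq:averaged} give
\[
(1-\delta)\int\varphi^2\dd|D^su|\le\int\varphi^2\dd|Df|+\frac CL .
\]
Letting $\delta\to0$ and $L\to\infty$, we find $|D^su|\le|Df|$. Taking singular parts, $|D^su|\le|D^sf|$.
\end{proof}

\subsection{General data terms}\label{sec:genpsi}

\begin{proof}[End of the proofs of Theorems~\ref{thm:scalar} and~\ref{thm:planar}]
Let $g=D\psi(u-f)\in BV_\loc(\Omega)^n$. Since $|D\psi|^2\le2\Lambda\psi$, we have $g\in L^2(\Omega)^n$. Minimality gives $\cR(w)\ge\cR(u)-\int g\cdot(w-u)$ whenever $w-u\in L^2$. Hence, for every $t>0$, $u$ minimizes $\cE_t$ with the datum $u-tg$, and the quadratic case applies.

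Let $N$, $F$ and $\Gamma$ be the Radon--Nikodym derivatives of $D^su$, $D^sf$ and $D^sg$ with respect to $|D^su|$. By~\eqref{eq:chain}, $\Gamma=\sA(N-F)$, where $\sA$ is symmetric and $\lambda I\le\sA\le\Lambda I$.

In the scalar case we obtain $N\in[0,N-t\Gamma]$. So $\Gamma$ is a non-positive multiple of $N$, and $F=sN$ with $s\ge1$, $|D^su|$-a.e. This is the assertion of Theorem~\ref{thm:scalar}.

In the planar case the datum $u-tg$ is bounded, and we obtain $|N-t\Gamma|\ge1$ for all rational $t>0$, $|D^su|$-a.e. Letting $t\to0$ gives $N:\Gamma\le0$, that is, $N:\sA N\le N:\sA F$. By the Cauchy--Schwarz inequality, $\lambda\le N:\sA N\le F:\sA F\le\Lambda|F|^2$.
\end{proof}

\section{Gradient flows}\label{sec:flow}

The functional $\cR$ of Section~\ref{sec:Cantor} is convex and lower semicontinuous on $L^2(\Omega)^n$. Let $u_0\in L^2(\Omega)^n$ with $\cR(u_0)<\infty$. By~\cite{Brezis}, there is a unique solution of $\partial_tu\in-\partial\cR(u)$ with $u(0)=u_0$. It satisfies $\partial_tu\in L^2(0,\infty;L^2)$ and $\cR(u(t))\le\cR(u_0)$, and it is the limit in $L^2$ of the implicit Euler scheme.

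For the scalar total variation flow, the jumps were studied in~\cite{CCN,CJN} by means of $L^\infty$ contractivity. As observed in~\cite{CL}, this tool is not available for $n>1$. The lemmas of Section~\ref{sec:main} do not need it, because they require no regularity of $g$.

\begin{thm}\label{thm:flow}
Let $t>0$.
\begin{itemize}
\item[\rm(i)] If {\rm(D)} holds and $u_0$ is locally bounded, then $\cH^{m-1}(J_{u(t)}\setminus J_{u_0})=0$, and $|[u(t)]|\le|[u_0]|$ holds $\cH^{m-1}$-a.e.\ on $J_{u(t)}$.
\item[\rm(ii)] If $n=1$ and $\varrho$ is as in Theorem~\ref{thm:scalar}, then $D^su(t)=\theta_tD^su_0$ with $0\le\theta_t\le1$.
\end{itemize}
\end{thm}

\begin{proof}
(i) Fix $U\Subset\Omega$, $0\le\varphi\in C_c^\infty(U)$ and $h=\eps e$ with $|e|=1$. Then
\[
\frac1{2\eps}\int\varphi\big(|\delta_hu(t)|^2-|\delta_hu_0|^2\big)=\int_0^tI_\eps(s)\dd s,\qquad I_\eps(s)=\frac1\eps\int\varphi\,\delta_hu(s)\cdot\delta_h\partial_tu(s).
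\]
For a.e.\ $s$, \eqref{eq:EL} holds for $u(s)$ with $g=\partial_tu(s)\in L^2$ and $z=0$. By Lemma~\ref{lem:twopoint} and~\eqref{eq:transl}, $I_\eps(s)\le C|Du(s)|(U)\le C$. By Lemmas~\ref{lem:twopoint} and~\ref{lem:comm}, $\limsup_{\eps\to0}I_\eps(s)\le0$. Fatou's lemma shows that the upper limit of the left-hand side is non-positive. We apply Lemma~\ref{lem:slice} with $q=w=u(t)$, and then with $w=u_0$ and $q=-u_0$, which is allowed because $u_0$ is bounded on $U$. This gives
\[
\int_{J_{u(t)}}\varphi\,|[u(t)]|^2\,|e\cdot\nu_{u(t)}|\dd\cH^{m-1}\le\int_{J_{u_0}}\varphi\,|[u_0]|^2\,|e\cdot\nu_{u_0}|\dd\cH^{m-1}.
\]
Averaging over $e$ removes the normals, and $\varphi$ is arbitrary.

(ii) Perform $k$ implicit Euler steps of length $t/k$. At each step the minimal energy is at most $\cR(u_0)$. We add the $k$ inequalities~\eqref{eq:GK} and let $k\to\infty$:
\[
\int\varphi^2\dd G_K(e\cdot Du(t))\le\int\varphi^2\dd G_K(e\cdot Du_0)+\frac{C_\varphi\,t}K\big(1+\cR(u_0)\big).
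\]
We conclude as after~\eqref{eq:GK}.
\end{proof}

For the Frobenius total variation, each Euler step preserves the bound $\|u_0\|_\infty$. If $u_0$ is bounded, (i) can therefore be restarted at any time, and the jumps are non-increasing along the flow.

\section{Conclusion and comments}\label{sec:end}

For total variations defined by a norm, the jump estimate for local minimizers is equivalent to (D), a condition on the faces of the dual ball exposed by rank-one matrices. When $\varrho^\infty$ is differentiable at these matrices, the estimate survives any shift of the gradient by a field of bounded deformation, which accounts for TGV. Our results concern integral regularizers and their inf-convolutions. We have not considered the abstract regularizers or the box constraints which are also allowed in~\cite{CL}.

The picture is less complete for the Cantor part. The estimate $|D^su|\le|D^sf|$ for~\eqref{eq:ROF} now holds when $n=1$, when $m=1$ (by~\cite{GiL}), and when $m=2$ and $f$ is bounded. We have neither a proof nor a counterexample when $m\ge3$ and $n\ge2$. Lemma~\ref{lem:Gauss} uses that the curvature density of a surface is a divergence, which is not true of the scalar curvature in higher dimensions. The Cantor part also remains open for TGV, for other matrix norms and for the vectorial flow. Finally, we do not know whether the local boundedness of $f$ can be removed from (B2) when $n\ge2$.

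\begin{thebibliography}{99}

\bibitem{Adamowicz} T.~Adamowicz, \emph{The geometry of planar $p$-harmonic mappings: convexity, level curves and the isoperimetric inequality}, arXiv:1309.6113.

\bibitem{Alberti} G.~Alberti, \emph{Rank one property for derivatives of functions with bounded variation}, Proc. Roy. Soc. Edinburgh Sect. A 123 (1993), 239--274.

\bibitem{Ambrosio} L.~Ambrosio, \emph{Transport equation and Cauchy problem for $BV$ vector fields}, Invent. Math. 158 (2004), 227--260.

\bibitem{ACD} L.~Ambrosio, A.~Coscia and G.~Dal Maso, \emph{Fine properties of functions with bounded deformation}, Arch. Rational Mech. Anal. 139 (1997), 201--238.

\bibitem{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{ACM} F.~Andreu-Vaillo, V.~Caselles and J.~M.~Maz\'on, \emph{Parabolic Quasilinear Equations Minimizing Linear Growth Functionals}, Birkh\"auser, 2004.

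\bibitem{Anz} G.~Anzellotti, \emph{Pairings between measures and bounded functions and compensated compactness}, Ann. Mat. Pura Appl. 135 (1983), 293--318.

\bibitem{Bouchut} F.~Bouchut, \emph{Renormalized solutions to the Vlasov equation with coefficients of bounded variation}, Arch. Ration. Mech. Anal. 157 (2001), 75--90.

\bibitem{BH} K.~Bredies and M.~Holler, \emph{Regularization of linear inverse problems with total generalized variation}, J. Inverse Ill-Posed Probl. 22 (2014), 871--913.

\bibitem{BKP} K.~Bredies, K.~Kunisch and T.~Pock, \emph{Total generalized variation}, SIAM J. Imaging Sci. 3 (2010), 492--526.

\bibitem{Brezis} H.~Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{CCN} V.~Caselles, A.~Chambolle and M.~Novaga, \emph{The discontinuity set of solutions of the TV denoising problem and some extensions}, Multiscale Model. Simul. 6 (2007), 879--894.

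\bibitem{CJN} V.~Caselles, K.~Jalalzai and M.~Novaga, \emph{On the jump set of solutions of the total variation flow}, Rend. Semin. Mat. Univ. Padova 130 (2013), 155--168.

\bibitem{CL} A.~Chambolle and M.~{\L}asica, \emph{Inclusion and estimates for the jumps of minimizers in variational denoising}, arXiv:2312.01900.

\bibitem{EG} L.~C.~Evans and R.~F.~Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem{GiL} L.~Giacomelli and M.~{\L}asica, \emph{A local estimate for vectorial total variation minimization in one dimension}, arXiv:1806.02456.

\bibitem{GS} C.~Goffman and J.~Serrin, \emph{Sublinear functions of measures and variational integrals}, Duke Math. J. 31 (1964), 159--178.

\bibitem{GrL} Z.~Grochulska and M.~{\L}asica, \emph{Local estimates for vectorial Rudin--Osher--Fatemi type problems in one dimension}, arXiv:2209.05415.

\bibitem{LMM} M.~{\L}asica, S.~Moll and P.~B.~Mucha, \emph{Total variation denoising in $\ell^1$ anisotropy}, SIAM J. Imaging Sci. 10 (2017), 1691--1723.

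\bibitem{LR} M.~{\L}asica and P.~Rybka, \emph{Existence of $W^{1,1}$ solutions to a class of variational problems with linear growth on convex domains}, arXiv:2001.00815.

\bibitem{Morrey} C.~B.~Morrey, \emph{Multiple Integrals in the Calculus of Variations}, Springer, 1966.

\bibitem{Porretta} A.~Porretta, \emph{On the regularity of the total variation minimizers}, arXiv:1909.01695.

\bibitem{ROF} L.~I.~Rudin, S.~Osher and E.~Fatemi, \emph{Nonlinear total variation based noise removal algorithms}, Physica D 60 (1992), 259--268.

\bibitem{V1} T.~Valkonen, \emph{The jump set under geometric regularization. Part 1: Basic technique and first-order denoising}, SIAM J. Math. Anal. 47 (2015), 2587--2629.

\bibitem{V2} T.~Valkonen, \emph{The jump set under geometric regularisation. Part 2: Higher-order approaches}, J. Math. Anal. Appl. 453 (2017), 1044--1085.

\end{thebibliography}

\end{document}
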